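\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Diam}{Diam}

\begin{document}

\title[A covering proof of quantitative recurrence]{A covering proof of quantitative recurrence for self-conformal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a self-conformal set, $\gamma$ the zero of its pressure function, and $T:X\to X$ the map obtained by shifting codings. Baker and Farmer proved that the set
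$$R(T,\varphi)=\left\{x\in X:|T^nx-x|<\varphi(n)\textrm{ for infinitely many }n\in \N\right\}$$
is $\cH^\gamma$-null when $\sum\varphi(n)^\gamma$ converges and, assuming the open set condition, has full $\cH^\gamma$-measure when this series diverges. We give a short proof that uses only bounded distortion. In the divergence case we cover the complement of $R(T,\varphi)$ directly and bound the cover with Kraft's inequality for prefix-free sets of words. No second moment estimate, density lemma or invariant measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $T$ preserves a Borel probability measure $\mu$ on a separable metric space $(X,d)$. By Poincar\'e's recurrence theorem, the orbit of $\mu$-almost every point comes back arbitrarily close to where it started. Boshernitzan discovered that the size of $X$ alone forces a rate for these returns.

\begin{theorem}[\cite{Bos}]
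In the setting above, if $\alpha>0$ and the Hausdorff measure $\cH^\alpha$ is $\sigma$-finite on $X$, then $\liminf_{n\to\infty}n^{1/\alpha}d(T^nx,x)$ is finite for $\mu$-almost every $x$.
\end{theorem}

Rates that depend on the local dimension of $\mu$ were later found by Barreira and Saussol \cite{BarSau}. For a specific system one can hope to treat an arbitrary rate $\varphi:\N\to(0,\infty)$, that is, to find the size of
$$R(T,\varphi):=\left\{x\in X:d(T^nx,x)<\varphi(n)\textrm{ for infinitely many }n\in\N\right\}.$$
Its Hausdorff dimension is computed in \cite{TanWang} for $\beta$-transformations and in \cite{SeuretWang} for conformal iterated function systems. A zero--full law for its measure was obtained by Chang, Wu and Wu \cite{ChangWuWu} for strongly separated homogeneous self-similar subsets of the line, and then by Baker and Farmer \cite{BF} for self-conformal sets. The purpose of this paper is to give a simpler proof of the theorem of Baker and Farmer.

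Subsequent work has approached such laws through mixing. Hussain, Li, Simmons and Wang \cite{HLSW} treated a class of exponentially mixing conformal systems that includes the Gauss map. Kleinbock and Zheng \cite{KZ} extended their method to a setting that also contains the shrinking target problem, in which the orbit must approach a prescribed point (see \cite{CheKle}). Huang, Li and Velani \cite{HLV} proved exponential mixing for Gibbs measures on self-conformal sets and deduced asymptotics for the number of returns. For non-uniform measures see also \cite{ABB}, for overlapping systems see \cite{BK}, and for a survey see \cite{Survey}.

\subsection{Statement of results}
Our setting is that of \cite{BF}. A conformal iterated function system is a finite family $\Phi=\{\phi_i\}_{i\in\D}$ of contractions of a compact set $Y\subset\R^d$ which extend to injective $C^1$ conformal contractions $\phi_i:V\to V$ of a connected open set $V\supset Y$. Here conformal means that $|\phi_i'(x)y|=|\phi_i'(x)||y|$ for $x\in V$ and $y\in\R^d$. The functions $|\phi_i'|$ are required to be bounded away from zero and $\alpha$-H\"older on $V$ for some $\alpha>0$. As usual $V$ is taken to be bounded.\footnote{Nothing is lost by this. If $V$ is unbounded, intersect it with a large ball centred in $Y$ and keep the component containing $Y$. This set is again mapped into itself. The exponent $\gamma$ defined below either stays the same or decreases, and if it decreases then $X$ is null for the original $\cH^\gamma$ and there is nothing to prove.} We fix a common Lipschitz constant $r\in(0,1)$ for the maps $\phi_i$ on $V$. The self-conformal set of $\Phi$ is the unique non-empty compact set $X\subseteq Y$ with $X=\bigcup_{i\in\D}\phi_i(X)$, see \cite{Hut}.

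A word is an element $I=(i_1,\ldots,i_n)$ of $\D^n$ for some $n\geq1$. We write $|I|=n$ and
$$\phi_I=\phi_{i_1}\circ\cdots\circ\phi_{i_n},\qquad X_I=\phi_I(X),\qquad \|\phi_I'\|=\sup_{x\in V}|\phi_I'(x)|.$$
Concatenation is written $IJ$, and $I^\infty$ is the periodic sequence $III\cdots$. The exponent $\gamma$ is the unique zero of the pressure function
$$P(s):=\lim_{n\to\infty}\frac1n\log\sum_{I\in\D^n}\|\phi_I'\|^s.$$

A sequence $(i_m)\in\D^\N$ is a coding of the single point in $\bigcap_n X_{i_1,\ldots,i_n}$. For each $x\in X$ choose one coding $(i_m)$, in any manner, and let $Tx$ be the point coded by $(i_{m+1})$. Distances in $R(T,\varphi)$ are Euclidean.

\begin{theorem}[\cite{BF}]\label{main}
For a conformal iterated function system $\Phi$ and any $\varphi:\N\to(0,\infty)$ we have:
\begin{enumerate}
\item $\cH^\gamma(R(T,\varphi))=0$ whenever $\sum_{n=1}^\infty\varphi(n)^\gamma<\infty$;
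\item $\cH^\gamma(R(T,\varphi))=\cH^\gamma(X)$ whenever $\sum_{n=1}^\infty\varphi(n)^\gamma=\infty$. More precisely, in this case $\cH^\gamma(X\setminus R(T,\varphi))=0$.
\end{enumerate}
\end{theorem}

In \cite{BF} the second statement is made under the open set condition. We have omitted this hypothesis because our proof never uses it. The gain is only one of simplicity, since the open set condition is equivalent to $\cH^\gamma(X)>0$ by \cite{PRSS}.

The difficulty lies in the second statement. To our knowledge, the earlier proofs all estimate the measure of the set of points that return at two given times, and then apply a second moment inequality. In \cite{BF} this is done inside each cylinder $X_J$, using Ahlfors regularity, the Gibbs property of $\cH^\gamma|_X$ and the almost sure uniqueness of codings, and a density lemma then gives full measure. In \cite{HLSW} the estimate comes from mixing and full measure comes from ergodicity. None of these steps appears below. Instead we extend each word $I$ periodically to a word $I^*$ that forces a return at time $|I|$. Consider only those $I$ which begin the coding of a point that never returns after time $q$, and discard the few that have a period at most $|I|-q$. The extensions of the remaining words form $q$ prefix-free sets, so their total weight is finite. When $\sum\varphi(n)^\gamma$ diverges, this is possible only if the remaining words provide very small covers. The argument does not count returns, so it does not recover the finer results of \cite{HLV}.

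Several ingredients are borrowed. The words $I^*$ are essentially those used in \cite{BF}. The proof of the first statement is the covering argument of \cite{BF}, with diameters estimated as in \cite{HLSW}. The bound for prefix-free sets is a weighted form of Kraft's inequality \cite{Kraft}. Treating self-overlapping words separately is standard in the study of hitting times \cite{Abadi,GS}, and appending a pattern to the words that have so far avoided it is a classical counting device, see \cite{GO}. What we believe to be new is Proposition \ref{key} and its use in place of quasi-independence.\\

\noindent\textbf{Notation.} The expressions $f\preceq g$ and $g\succeq f$ mean that $f\leq Cg$ for a constant $C>0$ that depends only on $\Phi$. We regard $\cH^\gamma$ as an outer measure, so no question of measurability arises.

\section{Proof of Theorem \ref{main}}

If $\D$ has one element then $\gamma=0$ and $R(T,\varphi)=X$ is a point, so the theorem is trivial. We therefore assume $\#\D\geq2$, which gives $\gamma>0$ and $\kappa:=r^\gamma<1$. Define the weight of a word $I$, and of a set of words $\cA$, by
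$$w(I):=\|\phi_I'\|^\gamma,\qquad w(\cA):=\sum_{I\in\cA}w(I).$$
The set $\cA$ is called prefix-free if none of its elements is a prefix of another. We need four standard properties.
\begin{itemize}
\item There is $c\in(0,1)$ such that all words $I,J$ satisfy
\begin{equation}\label{mult}
c\,w(I)w(J)\leq w(IJ)\leq w(I)w(J)\leq w(I)\kappa^{|J|}.
\end{equation}
\item For every word $I$ and all $x,y\in X$,
\begin{equation}\label{lip}
|\phi_I(x)-\phi_I(y)|\preceq\|\phi_I'\||x-y|,\quad\textrm{and hence}\quad \Diam(X_I)^\gamma\preceq w(I).
\end{equation}
\item For every $n\in\N$,
\begin{equation}\label{level}
1\leq w(\D^n)\leq c^{-1}.
\end{equation}
\item (Kraft's inequality.) For every prefix-free set $\cA$,
\begin{equation}\label{kraft}
w(\cA)\leq c^{-2}.
\end{equation}
\end{itemize}

We include their proofs for completeness (compare \cite{Fal}). Conformality gives the chain rule $|\phi_{IJ}'(x)|=|\phi_I'(\phi_J(x))||\phi_J'(x)|$, and with it the upper bounds in \eqref{mult}. Each $\log|\phi_i'|$ is $\alpha$-H\"older, so the chain rule also shows that
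$$\big|\log|\phi_I'(x)|-\log|\phi_I'(y)|\big|\preceq\sum_{k\geq0}\big(r^k\Diam(V)\big)^\alpha\preceq1\qquad(x,y\in V).$$
Thus $|\phi_I'|\succeq\|\phi_I'\|$ on $V$. This is bounded distortion, and it yields the lower bound in \eqref{mult}.

As $X$ is a compact subset of the connected open set $V$, any $x,y\in X$ are joined in $V$ by a path of length $\preceq|x-y|$. Indeed, nearby points are joined by a segment, and all others by polygonal paths of bounded length. Integrating $|\phi_I'|$ along the path gives \eqref{lip}.

By \eqref{mult} we have $(c\,w(\D^n))^k\leq w(\D^{nk})\leq w(\D^n)^k$. Since $P(\gamma)=0$, the $k$th root of the middle term tends to $1$ as $k\to\infty$, and \eqref{level} follows.

For \eqref{kraft} we may suppose that $\cA$ is finite. Take $N$ greater than the length of every word in $\cA$. The words $IJ$ with $I\in\cA$ and $J\in\D^{N-|I|}$ are all different, so
$$c\,w(\cA)\leq\sum_{I\in\cA}c\,w(I)w(\D^{N-|I|})\leq w(\D^N)\leq c^{-1}.$$

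We also fix a way of following orbits. Let $i(x)$ be the first digit of the coding chosen for $x$, so that $x=\phi_{i(x)}(Tx)$. For a word $I$, let $[I]$ be the set of $x\in X$ whose itinerary $(i(x),i(Tx),i(T^2x),\ldots)$ begins with $I$. For each $n$ the sets $[I]$ with $I\in\D^n$ cover $X$, and
\begin{equation}\label{orbit}
x=\phi_I(T^nx)\qquad\textrm{for }I\in\D^n\textrm{ and }x\in[I].
\end{equation}
In particular $[I]\subseteq X_I$, and so $\Diam([I])\leq r^{|I|}\Diam(X)$.

\subsection{Proof of Theorem \ref{main}.1. (Convergence part)}
For $I\in\D^n$ put
$$A_I:=\{x\in[I]:|T^nx-x|<\varphi(n)\}.$$

\begin{lemma}\label{small}
For $I\in\D^n$ we have $\Diam(A_I)\preceq\|\phi_I'\|\varphi(n)$.
\end{lemma}

\begin{proof}
If $x,y\in A_I$, then by the triangle inequality and \eqref{orbit},
$$|T^nx-T^ny|\leq2\varphi(n)+|x-y|\leq2\varphi(n)+r|T^nx-T^ny|.$$
So $|T^nx-T^ny|\leq2\varphi(n)/(1-r)$. Now apply $\phi_I$ and use \eqref{lip}.
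\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
For every $N$, the sets $A_I$ with $|I|\geq N$ cover $R(T,\varphi)$. By Lemma \ref{small} and \eqref{level},
$$\sum_{|I|\geq N}\Diam(A_I)^\gamma\preceq\sum_{n\geq N}\varphi(n)^\gamma w(\D^n)\preceq\sum_{n\geq N}\varphi(n)^\gamma.$$
The right hand side tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.2. (Divergence part)}
Replacing $\varphi$ by $\min\{\varphi,1\}$ keeps the series divergent and can only shrink $R(T,\varphi)$, so we assume $\varphi\leq1$. We begin with the words that force a return.

\begin{lemma}\label{target}
For each $I\in\D^n$ there is a prefix $I^*$ of $I^\infty$, longer than $I$, such that $w(I^*)\succeq w(I)\varphi(n)^\gamma$ and $|T^nx-x|<\varphi(n)$ for every $x\in[I^*]$.
\end{lemma}

\begin{proof}
Let $W$ be the shortest non-empty prefix of $I^\infty$ with $\Diam(X_W)<\varphi(n)$, and set $I^*:=IW$. Then $I^*$ is also a prefix of $I^\infty$, so it begins with $W$. For $x\in[I^*]$, both $x$ and $T^nx$ therefore lie in $[W]\subseteq X_W$, and hence $|T^nx-x|<\varphi(n)$.

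If $|W|=1$ then $w(W)\succeq1\geq\varphi(n)^\gamma$. Otherwise let $W'$ be $W$ without its last digit. By \eqref{mult}, \eqref{lip} and the minimality of $W$,
$$w(W)\succeq w(W')\succeq\Diam(X_{W'})^\gamma\geq\varphi(n)^\gamma.$$
In both cases \eqref{mult} gives $w(I^*)\succeq w(I)\varphi(n)^\gamma$.
\end{proof}

The complement of $R(T,\varphi)$ in $X$ is the union of the increasing sequence of sets
$$K_q:=\{x\in X:|T^nx-x|\geq\varphi(n)\textrm{ for all }n\geq q\},\qquad q\in\N.$$
Fix $q$. We shall cover $K_q$ using two families of words of length $m$, the periodic ones and the good ones:
\begin{align*}
\cP_m&:=\{J\in\D^m:J\textrm{ is a prefix of }I^\infty\textrm{ for some word }I\textrm{ with }|I|\leq m-q\},\\
\cG_m&:=\{J\in\D^m\setminus\cP_m:[J]\cap K_q\neq\emptyset\}.
\end{align*}
For $I\in\D^n$ with $n<m$, the prefix of $I^\infty$ of length $m$ has weight at most $w(I)\kappa^{m-n}$ by \eqref{mult}. Summing over $I$ and using \eqref{level}, we get
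\begin{equation}\label{periodic}
w(\cP_m)\leq\sum_{n=1}^{m-q}w(\D^n)\kappa^{m-n}\preceq\kappa^q.
\end{equation}
The good words are controlled by the next statement.

\begin{proposition}\label{key}
We have $\sum_{n\geq q}\varphi(n)^\gamma w(\cG_n)\preceq q$.
\end{proposition}

\begin{proof}
Take distinct words $I\in\cG_n$ and $J\in\cG_m$, where $q\leq n\leq m$ and $n\equiv m\pmod q$. We claim that neither of $I^*$ and $J^*$ is a prefix of the other. If $n=m$ this is clear, because they begin with $I$ and $J$ respectively. So let $n\leq m-q$. If the claim failed, then $I^*$ and $J$ would be prefixes of a common word, and one of the following would hold.
\begin{itemize}
\item $I^*$ is a prefix of $J$. Then $|T^nx-x|<\varphi(n)$ for every $x\in[J]$, so $[J]\cap K_q=\emptyset$.
\item $J$ is a prefix of $I^*$. Then $J$ is a prefix of $I^\infty$, so $J\in\cP_m$.
\end{itemize}
Both contradict $J\in\cG_m$, and the claim is proved.

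Thus, as $n\geq q$ runs through one residue class modulo $q$ and $I$ runs through $\cG_n$, the words $I^*$ are distinct and form a prefix-free set. Using Lemma \ref{target}, and then \eqref{kraft} for each of the $q$ classes, we obtain
\[
\sum_{n\geq q}\varphi(n)^\gamma w(\cG_n)\preceq\sum_{n\geq q}\sum_{I\in\cG_n}w(I^*)\leq qc^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.2]
Since $\sum\varphi(n)^\gamma=\infty$, Proposition \ref{key} forces $\liminf_{m\to\infty}w(\cG_m)=0$. For every $m$, the sets $X_J$ with $J\in\cG_m\cup\cP_m$ cover $K_q$ and have diameter at most $r^m\Diam(X)$. By \eqref{lip} and \eqref{periodic},
$$\cH^\gamma(K_q)\preceq\liminf_{m\to\infty}\big(w(\cG_m)+w(\cP_m)\big)\preceq\kappa^q,$$
with an implied constant that does not depend on $q$. The sets $K_q$ increase with $q$ while $\kappa^q\to0$, so each $K_q$ is $\cH^\gamma$-null. Hence so is their union $X\setminus R(T,\varphi)$, and subadditivity gives $\cH^\gamma(R(T,\varphi))=\cH^\gamma(X)$.
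\end{proof}

\end{document}
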